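\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\bX{\mathbf{X}}
\def\bx{\mathbf{x}}
\def\eps{\varepsilon}
\def\me{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Extinction and non-extinction of Fleming--Viot systems driven by stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles which move as independent isotropic $\alpha$-stable processes in a bounded open subset of $\R^d$. A particle which leaves the set is reborn at the position of another one. The system becomes extinct if infinitely many rebirths occur in finite time. Kwa\'snicki proved that this is impossible for $N=2$. We first show, by means of Lyapunov functions, that it is impossible for every $N$ and every $\alpha\in(0,2)$ when the boundary is of class $C^1$. In that case the stationary empirical measures converge to the ground state of the fractional Laplacian. We then show that one singular boundary point can reverse the answer. For all $d\geq2$, $\alpha\in(0,2)$ and $N\geq3$, there is a bounded open set, smooth except at one point, in which extinction is certain.
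\end{abstract}

\section{Introduction}

Let $X$ be the isotropic $\alpha$-stable process in $\R^d$, with $0<\alpha<2$, and let $\tau_D$ be its exit time from a bounded open set $D$. The \textit{Fleming--Viot system} in $D$ consists of $N$ independent copies of $X$, each of which is moved to the position of one of the others whenever it leaves $D$. These moves are called \textit{rebirths}. The system is used to approximate the conditional law $\P_x(X_t\in\cdot\mid t<\tau_D)$ and its limit as $t\to\infty$. It is only defined up to the time
\[
\zeta=\lim_{n\to\infty}\ (\text{time of the $n$-th rebirth}),
\]
and the general limit theorems \cite{V14,CDGR} take $\zeta=\infty$ as a hypothesis. Deciding whether this hypothesis holds is the \textit{non-extinction problem}. It has been much studied for diffusions. For stable processes, the only result that we know of is the theorem of Kwa\'snicki \cite{Kw} on two particles.

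\me In Section~\ref{sec:regular}, we recall what is known and prove that $\zeta=\infty$ for all $N$, $\alpha$ and $d$ when $D$ has a $C^1$ boundary. This gives a particle representation of the first Dirichlet eigenfunction of the fractional Laplacian.

\me In Section~\ref{sec:ext}, we show that Kwa\'snicki's theorem fails for every $N\geq3$ and every isotropic stable process in dimension $d\geq2$. In the set that we construct, the particles are carried to a single boundary point in finite time.

\section{Non-extinction in regular sets}
\label{sec:regular}

We set $\beta=d+\alpha$ and choose the unit of time so that the L\'evy density of $X$ is $\nu(z)=|z|^{-\beta}$. We write $g_D(t,x)=\P_x(\tau_D\leq t)$. The following facts are classical (see \cite{BBKRSV,Landkof}).
\begin{itemize}
\item[(F1)] $X$ is quasi-left-continuous and has positive continuous transition densities. Dilating space by $r$ amounts to dilating time by $r^\alpha$.
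\item[(F2)] Started at $0$, $X$ leaves the ball $B(0,r)$ at a point with density $c\,r^\alpha(|z|^2-r^2)^{-\alpha/2}|z|^{-d}$ on $\{|z|>r\}$.
\item[(F3)] Let $d\geq2$. A given point other than $X_0$ is almost surely neither a value nor a left limit of $X$. A compact set of Hausdorff dimension larger than $d-\alpha$ is hit with positive probability.
\end{itemize}

\me Let $N\geq2$ and let $Z^1,\dots,Z^N$ be independent copies of $X$. The system $\bX=(X^1,\dots,X^N)$ starts in $D^N$ and obeys two rules until time $\zeta$:
\begin{itemize}
\item[-] particle $i$ moves with the increments of $Z^i$;
\item[-] when it leaves $D$, it is \textit{killed} and immediately reborn at the position of a particle chosen uniformly among the other $N-1$.
\end{itemize}
The law of $\tau_D$ has no atom, so two particles are never killed simultaneously.

\me The Brownian version of this system is due to Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM,BHM}. Its non-extinction was proved under various regularity assumptions on the boundary in \cite{Lobus,BBF,GK,V14}. Diffusions with a singular drift may become extinct \cite{BBP}. For two particles, Kwa\'snicki removed all regularity assumptions in the general setting of symmetric Hunt processes with a finite reference measure. For stable processes, his result reads as follows.

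\begin{thm}[Kwa\'snicki \cite{Kw}]
\label{thm:kw}
If $N=2$, then $\zeta=\infty$ almost surely in every bounded open set.
\end{thm}

\noindent The case of more particles is raised in \cite[Remark~1.2]{Kw}. Lin and Lu recently showed that the ancestral line of three or more particles can carry a current although the underlying chain is reversible \cite{LL1}, and that Brownian systems can become extinct \cite{LL2}. To our knowledge, neither extinction nor non-extinction has been proved for a stable system with $N\geq3$, even in a ball.

\me\textbf{Definition.} A bounded open set is \textit{regular} if, near each of its boundary points, it is the region above the graph of a $C^1$ function in suitable orthonormal coordinates. It is \textit{smooth} if these functions are $C^\infty$. When $d=1$, both words mean a finite union of intervals with disjoint closures.

\begin{thm}
\label{thm:regular}
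Let $d\geq1$, $\alpha\in(0,2)$ and $N\geq2$. If $D$ is regular, then $\zeta=\infty$ almost surely, for every initial configuration.
\end{thm}

\noindent Let $\phi_D$ be the first Dirichlet eigenfunction of the generator of $X$ in $D$, normalized to be a probability density.

\begin{thm}
\label{thm:ergodic}
If $D$ is regular, the system has a unique stationary law $\pi_D$, and there are constants $c,C>0$ such that
\[
\sup_{\bx\in D^N}\|\P_\bx(\bX_t\in\cdot)-\pi_D\|_{TV}\leq Ce^{-ct}.
\]
Under $\pi_D$, the average $\frac1N\sum_if(X^i)$ converges in probability to $\int f\phi_D$ as $N\to\infty$, for every bounded measurable $f$.
\end{thm}

\begin{rem}
When the killing rate is bounded, a Lyapunov function of one particle can be summed over the system, provided that its rate of decrease is larger than the killing rate \cite{V15}. Here the killing rate is unbounded. We use functions of the killing rate itself, chosen so that the rebirths within each pair of particles contribute with the right sign. For $\alpha\geq1$, the choice recalls the comparison with a Bessel process in \cite{BBF}. The value $\alpha=1$ is also the threshold above which the censored stable process reaches a smooth boundary \cite{BBC}.
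\end{rem}

\me We now prove these two theorems. Let $D$ be regular and put
\[
\delta(x)=\mathrm{dist}(x,D^c),\qquad \kappa(x)=\int_{D^c}\nu(y-x)\,dy .
\]
By (F2), the process started at $x\in D$ leaves $B(x,\delta(x)/2)$ at a point which is not on $\partial D$, and which is outside $\overline D$ with probability bounded below. By iteration, almost surely,
\begin{equation}
\label{eq:jump}
X\text{ stays in a compact subset of $D$ before $\tau_D$, and }X_{\tau_D}\notin\overline D.
\end{equation}

\me The projection of $\nu$ on a line is $c_d|t|^{-1-\alpha}$ for a constant $c_d>0$. We set $\rho=(\alpha\kappa/c_d)^{-1/\alpha}$, which would be equal to $\delta$ in a half-space. Differentiating under the integral gives $|\nabla^k\kappa|\leq C\kappa\delta^{-k}$ for $k=1,2$. Hence
\begin{equation}
\label{eq:rho}
c\delta\leq\rho\leq C\delta,\qquad|\nabla(\rho^2)|\leq C\delta,\qquad|\nabla^2(\rho^2)|\leq C.
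\end{equation}
For $x\in D$, $s\geq\rho(x)$ and $w\in[0,1]$, define
\begin{align*}
I(x,s)&=\mathrm{p.v.}\int_D\log\Big(1+\frac{\rho(y)^2-\rho(x)^2}{s^2}\Big)\nu(y-x)\,dy,\\
J(w)&=\mathrm{p.v.}\int_{-w}^\infty\log(1+2wt+t^2)\,|t|^{-1-\alpha}\,dt .
\end{align*}

\begin{lem}
\label{lem:I}
The function $I(x,s)$ is bounded when $s$ ranges over a compact subset of $(0,\infty)$. If $s\to0$ and $\rho(x)/s\to w$, then $s^\alpha I(x,s)\to c_dJ(w)$.
\end{lem}

\begin{proof}
Write $y=x+z$ and $u=(\rho(y)^2-\rho(x)^2)/s^2$. Let $\eta>0$ be small. For $|z|\leq\eta s$, \eqref{eq:rho} gives $|u|\leq C|z|/s$, so that $\log(1+u)=u+O(|z|^2/s^2)$. If $|z|\leq\delta(x)/2$, then $u$ is a linear function of $z$ up to $O(|z|^2/s^2)$. Otherwise $u=O(|z|^2/s^2)$. Thus $\{|z|\leq\eta s\}$ contributes $O(\eta^{2-\alpha})$ to $s^\alpha I(x,s)$. The same bound holds in a half-space.

For $|z|>\eta s$, the logarithm is bounded in absolute value by $C(1+|\log(\delta(y)/s)|)$. This proves the first assertion. For the second one, the sets $(D-x)/s$ are uniformly Lipschitz and converge, after rotations and along a subsequence, to a half-space. The rescaled functions $\rho$ converge to the distance to its boundary, and the origin is at distance $w$ from that boundary. The logarithmic bound is uniformly integrable for $\nu$ on $\{|z|>\eta\}$ in the rescaled sets. We pass to the limit and then let $\eta\to0$.
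\end{proof}

\begin{lem}
\label{lem:J}
If $\alpha<1$, then $J(1)>0$. For all $\alpha\in(0,2)$ and $w\in[0,1]$,
\[
J(w)\geq\Lambda(1-3w^2)+w^2\log2,\qquad\text{where }\Lambda=\int_0^\infty\frac{\log(1+t^2)}{t^{1+\alpha}}\,dt .
\]
\end{lem}

\begin{proof}
Put $y=1+t$ and change $y$ into $1/y$ on $(0,1)$. This gives
\[
J(1)=2\int_1^\infty(1-y^{\alpha-1})(y-1)^{-1-\alpha}\log y\,dy,
\]
which is positive if $\alpha<1$. Next, grouping $t$ with $-t$,
\[
J(w)=\int_0^w\frac{\log\big((1-w^2)(1+t^2)^2+w^2(1-t^2)^2\big)}{t^{1+\alpha}}\,dt+\int_w^\infty\frac{\log(1+2wt+t^2)}{t^{1+\alpha}}\,dt .
\]
By concavity, the first numerator is at least $(2-4w^2)\log(1+t^2)+2w^2\log(1-t^4)$. The second one is at least $\log(1+t^2)$. Since $2-4w^2\geq1-3w^2$,
\[
J(w)\geq\Lambda(1-3w^2)+w^2\Big(2\int_0^1\frac{\log(1-t^4)}{t^{1+\alpha}}\,dt+3\int_1^\infty\frac{\log(1+t^2)}{t^{1+\alpha}}\,dt\Big).
\]
Both integrals decrease with $\alpha$. At $\alpha=2$ they equal $-\log2$ and $\log2$.
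\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Theorem~\ref{thm:kw}, we may assume that $N\geq3$. Let $\bx^{i,y}$ be the configuration $\bx$ with $x_i$ replaced by $y$, and write $\rho_i=\rho(x_i)$ and $\kappa_i=\kappa(x_i)$. By \eqref{eq:jump}, the generator of the system is
\begin{align*}
\cL F(\bx)={}&\sum_i\mathrm{p.v.}\int_D\big(F(\bx^{i,y})-F(\bx)\big)\nu(y-x_i)\,dy\\
&+\frac1{N-1}\sum_{i\neq j}\kappa_i\big(F(\bx^{i,x_j})-F(\bx)\big).
\end{align*}
We take $F=\sum_i\log\rho_i^2$ if $\alpha<1$, and $F=\log\sum_i\rho_i^2$ if $\alpha\geq1$.

\me\textit{Step 1. The function $\cL F$ is bounded below.}\\
Assume that $\alpha<1$. The first sum is $\sum_iI(x_i,\rho_i)$, which is bounded below by Lemmas~\ref{lem:I} and~\ref{lem:J}. In the second sum, the pair $\{i,j\}$ contributes $(\kappa_i-\kappa_j)(\log\rho_j^2-\log\rho_i^2)\geq0$.

Assume that $\alpha\geq1$ and let $s^2=\sum_i\rho_i^2$. The first sum is $\sum_iI(x_i,s)$. If $s\to0$ and $\rho_i/s\to w_i$, then $\sum_iw_i^2=1$ and
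\[
s^\alpha\sum_iI(x_i,s)\longrightarrow c_d\sum_iJ(w_i)\geq c_d\big(\Lambda(N-3)+\log2\big)>0 .
\]
By compactness, the first sum is positive for small $s$, hence bounded below. Consider now a pair with $\rho_i\leq\rho_j$, and let $u=(\rho_j^2-\rho_i^2)/s^2$. Its contribution to the second sum is $\kappa_i\log(1+u)+\kappa_j\log(1-u)$. Since $s^2\geq\rho_i^2+\rho_j^2$,
\[
\frac{\kappa_i}{\kappa_j}=\Big(\frac{\rho_j}{\rho_i}\Big)^\alpha\geq\frac{\rho_j}{\rho_i}\geq\sqrt{\frac{1+u}{1-u}} .
\]
The contribution is therefore non-negative if $f(1+u)+f(1-u)\geq0$, where $f(t)=\sqrt t\log t$. This function of $u$ vanishes at $0$ together with its derivative. It is convex on $[0,1)$ because $f''(t)=-\frac14t^{-3/2}\log t$. So it is non-negative.

\me\textit{Step 2. The rebirths do not accumulate.}\\
The function $V=\sup F-F$ is non-negative and $\cL V\leq C$. We apply It\^o's formula up to the exit times from an increasing sequence of compact sets exhausting $D^N$. These times increase to $\zeta$, by \eqref{eq:jump} and because $\kappa$ is locally bounded. The maximal inequality for supermartingales shows that $V(\bX_t)$ is almost surely bounded on $[0,\zeta\wedge T)$, for every $T$.

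Hence, on $\{\zeta<\infty\}$, there is a rational $h>0$ such that at all times some particle satisfies $\delta\geq h$. Each killed particle then has conditional probability at least $1/(N-1)$ of being reborn in $\{\delta\geq h\}$. By the conditional Borel--Cantelli lemma, some particle $i$ is reborn there infinitely often. Each time, $Z^i$ must move by $h$ before this particle is killed again. This cannot happen in finite time, since $Z^i$ has left limits.
\end{proof}

\me For $r>0$ we have $\nu\geq r^{-\beta}$ on $B(0,r)$. So $Z^i$ is the sum of two independent processes: a compound Poisson process of rate $|B(0,1)|r^{-\alpha}$ with jumps uniform in $B(0,r)$, which we call \textit{$r$-jumps}, and a symmetric remainder. We say that $Z^i$ is \textit{$(r,\eta)$-quiet} if, during $[0,r^\alpha]$, it makes exactly one $r$-jump and the remainder has oscillation at most $\eta r$. This event has a positive probability which does not depend on $r$. It is independent of the value of the $r$-jump.

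\begin{lem}
\label{lem:doeblin}
Let $D$ be an open set of finite diameter $r$, and let $B(b,4h)\subset D$. There is $c>0$ such that
\[
\P_\bx\big(\zeta\leq r^\alpha\text{ or }\bX_{r^\alpha}\in\Gamma\big)\geq c\,|\Gamma|
\]
for all $\bx\in D^N$ and all measurable $\Gamma\subset B(b,h)^N$. If $D$ is regular, the number of particles in $B(b,3h)$ at time $r^\alpha$ dominates a binomial variable with parameters $N$ and $c'$, where $c'>0$ does not depend on $N$ or $\bx$.
\end{lem}

\begin{proof}
Condition on the times of the $r$-jumps and on the remainders. Wherever a particle is, its $r$-jump lands with the constant density $|B(0,r)|^{-1}$ on $B(b,2h)$. (A jump which comes after $\zeta$ is counted as starting from $b$.) If it lands there and $Z^i$ is $(r,h/r)$-quiet, the particle is not killed again before time $r^\alpha$. It is only translated by a known vector of length at most $h$. Both assertions follow by revealing the $r$-jumps in chronological order.
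\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Theorem~\ref{thm:regular} and Lemma~\ref{lem:doeblin} give Doeblin's condition, hence the first assertion. For the second one, we argue as in \cite[Section~3.2]{V15}. Let $\mu_t$ be the empirical measure of $\bX_t$. By \cite{V14}, a system with $\zeta=\infty$ and a given initial configuration satisfies
\[
\E\big|\mu_t(f)-\E_{\mu_0}(f(X_t)\mid t<\tau_D)\big|\leq\frac{2(1+\sqrt2)\|f\|_\infty}{\sqrt N\,\P_{\mu_0}(t<\tau_D)} .
\]
Under $\pi_D$ and for fixed $t$, Lemma~\ref{lem:doeblin} bounds $\P_{\mu_0}(t<\tau_D)$ from below with probability tending to $1$ as $N\to\infty$. The killed semigroup is intrinsically ultracontractive \cite{Kul}, so $\P_\mu(X_t\in\cdot\mid t<\tau_D)$ converges to $\phi_D(x)dx$ in total variation, uniformly in $\mu$. We let $N\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Extinction at a singular boundary point}
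\label{sec:ext}

\begin{thm}
\label{thm:ext}
Let $d\geq2$, $\alpha\in(0,2)$ and $N\geq3$. There is a bounded open set $D\subset\R^d$, whose boundary is $C^\infty$ except at one point, and there are constants $c,C>0$ such that
\[
\P_\bx(\zeta>t)\leq Ce^{-ct},\qquad\text{for all }\bx\in D^N\text{ and }t\geq0.
\]
\end{thm}

\begin{rem}$\ $
\begin{enumerate}
\item By Theorem~\ref{thm:kw}, the condition $N\geq3$ is necessary. By Theorem~\ref{thm:regular}, so is the singular point.
\item Our set is a union of disjoint smooth pieces which shrink geometrically to a point. The particles travel between the pieces by jumps.
\item The assumption $d\geq2$ is used twice: points must be polar, and $\sum_jj^{1-\beta}$ must converge. We do not settle the case of irregular subsets of the line.
\end{enumerate}
\end{rem}

\begin{rem}
The proof turns a current into a drift towards a point, and in this respect the closest works are \cite{LL1,LL2}. None of their results is used. A stable process jumps over walls, so it cannot be guided along a prescribed graph by narrow passages. Our current comes instead from comparing two ways of being killed: by a jump, or by a gradual approach to a Cantor set. We borrow two classical ideas. Many small holes act as a constant killing rate \cite{Kac,RT}, and a population with rare mutations evolves by successive invasions \cite{Champagnat}.
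\end{rem}

\me From now on, $d\geq2$ and $N\geq3$. We construct the three shapes of the pieces in Subsection~\ref{sec:cycle} and assemble them in Subsection~\ref{sec:drift}.

\subsection{Construction of the pieces: a cycle of invasions}
\label{sec:cycle}

Given finitely many smooth sets, we define the \textit{separated system} on their disjoint union. Each particle is killed when it leaves its own set. It then takes the set and the position of another particle, chosen uniformly. This system never becomes extinct. Indeed, up to any fixed time, it agrees with probability close to $1$ with the system in a union of distant translates of the sets, to which Theorem~\ref{thm:regular} applies.

\me Let $A$ and $B$ be smooth. Start the separated system with particles $1,\dots,N-1$ distributed as under $\pi_A$, and with particle $N$ independent and uniform in $B$. Let $\varphi(A,B)$ be the probability that all the particles are eventually in $B$. It does not change when $A$ and $B$ are dilated by the same factor.

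\begin{prop}
\label{prop:cycle}
There are smooth sets $A_0,A_1,A_2$ such that
\[
\varphi(A_0,A_1)\,\varphi(A_1,A_2)\,\varphi(A_2,A_0)>\varphi(A_1,A_0)\,\varphi(A_2,A_1)\,\varphi(A_0,A_2).
\]
\end{prop}

\noindent The proof uses three lemmas. In this subsection, $c$ and $C$ depend only on $d$, $\alpha$ and $N$.

\begin{lem}
\label{lem:takeover}
In a separated system, let particle $k$ start at $y$ in the set $B$. Let $t>0$, let $S$ be a set of other particles, and let $g_i$ be the probability that particle $i$ is killed by time $t$. Let $\mathcal B$ be a set of paths on $[0,t]$ which contains all those that leave $B$. With probability at least
\[
(N-1)^{1-N}\big(1-N\P_y(X\in\mathcal B)\big)\prod_{i\in S}g_i,
\]
the following holds on $[0,t]$. Every particle of $S$ is killed. Every killed particle is killed only once and is reborn on particle $k$. The path of $k$, and the path of each reborn particle extended backwards by that of $k$, are not in $\mathcal B$.
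\end{lem}

\begin{proof}
The first killing times of the particles $i\neq k$ are independent. Condition on them, and on the event that each of these particles chooses $k$ at its first rebirth. By the strong Markov property, each of the at most $N$ paths in the statement, continued without killing, has law $\P_y$. A union bound concludes.
\end{proof}

\noindent In particular, for every $t>0$,
\begin{equation}
\label{eq:philower}
\varphi(A,B)\geq c\,M_A(t)\big(1-N\bar g_B(t)\big),
\end{equation}
where
\[
M_A(t)=\int\prod_{i=1}^{N-1}g_A(t,x_i)\,\pi_A(d\bx),\qquad\bar g_B(t)=\frac1{|B|}\int_Bg_B(t,y)\,dy .
\]
A bounded killing rate would give $M_A(t)=O(t^{N-1})$. The next lemma shows that $M_A(t)$ can be much larger. This is where $N\geq3$ is needed.

\begin{lem}
\label{lem:cantor}
There is an open set $U\subset B(0,1)$ such that, if $(U_m)$ is an increasing sequence of smooth sets with union $U$, then
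\[
\lim_{t\to0}\ \liminf_{m\to\infty}\ t^{1-N}M_{U_m}(t)=\infty .
\]
\end{lem}

\begin{proof}
\textit{Step 1. Two particles with a recent common ancestor.}\\
For an open set $A\subset B(0,1)$, define
\begin{align*}
\psi_A(\Gamma)&=\int_A\E_y\Big(\int_0^{1\wedge\tau_A}\mathbf 1_\Gamma(X_u)\,du\Big)dy,\\
Q_A(t)&=\int\psi_A(dx)\int_0^1\P_x(s<\tau_A<s+t)^2\,ds .
\end{align*}
Let $A$ be smooth and run the stationary system on $[0,2]$. For $s,u\in(0,1)$, consider the following scenario. Particle $1$ makes its first $2$-jump at time $2-s-u$. Particle $2$ makes its first jump longer than $2$ at time $2-s$, which kills it, and it is reborn on particle $1$. After these respective times, neither is killed before time $2$.

The two times have a joint density bounded below, and the landing point of particle $1$ has a density bounded below on $A$. The Markov property gives
\[
\int g_A(t,x_1)g_A(t,x_2)\,\pi_A(d\bx)\geq c\,Q_A(t).
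\]
Jumps longer than $2$ also give $g_A(t,\cdot)\geq ct$ for $t\leq1$. As $N-1\geq2$, we obtain $M_A(t)\geq c\,t^{N-3}Q_A(t)$. By quasi-left-continuity, $\tau_{U_m}\uparrow\tau_U$, so Fatou's lemma gives $\liminf_mQ_{U_m}(t)\geq Q_U(t)$. It remains to find $U$ such that $Q_U(t)/t^2\to\infty$.

\me\textit{Step 2. The complement of a Cantor set.}\\
Start from a closed cube of diameter $1$ centred at $0$. Replace it by its $2^d$ corner cubes scaled by $\gamma<1/2$, and iterate. For $\gamma$ close to $1/2$, the limit set $\cC$ has dimension larger than $d-\alpha$ and Lebesgue measure zero. Put $U=B(0,1)\setminus\cC$.

Choose $b>0$ so that, in each cube of generation $k$, the central ball of radius $2b\gamma^k$ lies in the cube and misses the cubes of generation $k+1$. Let $G_k$ and $G'_k$ be the unions of the central balls of radii $b\gamma^k$ and $b\gamma^k/2$. The sets $G_k$ are disjoint.

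By (F1), (F3) and self-similarity, the process started in $G_k$ hits $\cC$ before time $2\gamma^{k\alpha}$ with probability at least $2c$. Hence, for a small constant $c_1$,
\[
\P_x\big(c_1\gamma^{k\alpha}\leq\tau_U\leq2\gamma^{k\alpha}\big)\geq c,\qquad x\in G_k .
\]
If $t\leq c_1\gamma^{k\alpha}$ and $2\gamma^{k\alpha}\leq1$, the Cauchy--Schwarz inequality on $[0,2\gamma^{k\alpha}]$ gives
\[
\int_0^1\P_x(s<\tau_U<s+t)^2\,ds\geq c\,t^2\gamma^{-k\alpha},\qquad x\in G_k.
\]
Start $X$ uniformly in $U$, and let $p_k$ be the probability that it visits $G'_k$ before $\tau_U\wedge\frac12$. Then $\psi_U(G_k)\geq c\,\gamma^{k\alpha}p_k$ for large $k$. So it is enough to show that $\sum_kp_k=\infty$.

With positive probability, $X$ hits $\cC$ before time $1/2$ and before leaving $B(0,1)$: it suffices to start in $G_k$ with $k$ large. Put $\sigma_0=0$ and $\delta_n=\mathrm{dist}(X_{\sigma_n},\cC)$, where $\sigma_{n+1}$ is the exit time from $B(X_{\sigma_n},\delta_n/2)$. By (F2), no $X_{\sigma_n}$ belongs to $\cC$. On the above event, the times $\sigma_n$ are therefore smaller than $\tau_U$, and $\delta_n\to0$ because $X$ has left limits.

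If $\delta_n\leq1$, choose $k$ with $\gamma\delta_n/2<\gamma^k\leq\delta_n/2$. By (F2), $X_{\sigma_{n+1}}\in G'_k$ with conditional probability at least $c$. The conditional Borel--Cantelli lemma shows that, with positive probability, $X$ visits infinitely many of the sets $G'_k$ before $\tau_U\wedge\frac12$. Thus $\sum_kp_k=\infty$.
\end{proof}

\me The next lemma provides a set in which the killing rate appears to be bounded, down to a prescribed time scale $\eps$.

\begin{lem}
\label{lem:holes}
For every $t>0$ there is $c(t)>0$ with the following property. Given $\eps,\eta\in(0,1)$ and $n\geq1$, there is a smooth set $P$ such that, with $G=\{x\in P:g_P(\eps,x)\leq2\eps\}$,
\begin{itemize}
\item[(a)] $g_P(t,x)\geq c(t)$ for all $x\in P$;
\item[(b)] $|G|\geq(1-\eta)|P|$;
\item[(c)] if $X_0$ has the law of one particle under $\pi_P$, then with probability at least $1-\eta$ we have $X_{k\eps}\in G$ for all $0\leq k\leq n$.
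\end{itemize}
\end{lem}

\begin{proof}
\textit{Step 1. A ball with many small holes.}\\
For $\ell>0$ and $0<a<1/4$, let $H$ be the union of the closed balls of radius $a\ell$ centred on $\ell\Z^d$. We write $X$ as the sum of a process $Y$ and an independent compound Poisson process of rate $d^{-\beta/2}\ell^{-\alpha}$, whose jumps are uniform in $[-\ell/2,\ell/2)^d$. We call these jumps \textit{refreshments}. After each of them, the position modulo $\ell\Z^d$ is uniform and independent of the past.

Let $p(x)$ be the probability of meeting $H$ from $x$ before the first refreshment, and let $p$ be its mean over a period. By scaling, $p$ depends only on $a$. It is positive and, by (F3), it tends to $0$ with $a$. We choose $\ell$ so that the refreshment rate is $1/p$. Then $\ell\to0$ as $a\to0$.

A \textit{block} is the piece of path between two refreshments, with its starting point taken modulo $\ell\Z^d$. The blocks are i.i.d. They have mean duration $p$, and each of them meets $H$ with probability $p$. The hitting time $T_H$ therefore satisfies
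\begin{equation}
\label{eq:TH}
\P_x(T_H\leq s)\leq p(x)+s,\qquad\liminf_{a\to0}\,\inf_x\P_x(T_H\leq s)\geq1-e^{-s}.
\end{equation}

Let $P$ be the ball $B(0,R)$ deprived of the balls of $H$ centred in $B(0,R-\ell)$. We shall take $R$ large and then $a$ small. The \textit{depth} of $x$ is $R-|x|$. A point of $H\cap P$ has depth at most $2\ell$. From such a point, $X$ leaves $B(0,R)$ within time $\ell^\alpha$ with probability at least $c$. So \eqref{eq:TH} gives (a), for any fixed $t$ and all small $a$.

\me\textit{Step 2. The holes create no drift in the limit.}\\
Call $x$ \textit{fresh} if $p(x)\leq\sqrt p$. Fix $h\geq4$ and $T>0$. Let $y$ have depth larger than $2h$, and start all the particles at fresh points within distance $1$ of $y$. We claim that, uniformly in these points,
\begin{equation}
\label{eq:neutral}
\limsup_{a\to0}\ \P\big(\text{some particle leaves $B(y,h)$ before time }T\big)\leq CTh^{-\alpha}.
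\end{equation}

Define the blocks of particle $i$ from its landing points at refreshments and from the increments of $Y^i$, ignoring the rebirths inside a block. All these blocks are independent. Let $\Pi^i$ be the set of the first hitting times of $H$ in the blocks of $i$ which meet $H$. It has at most $T$ points in $[0,T]$ on average.

Until a particle leaves $B(y,h)$, the killing times of $i$ are the points of $\Pi^i$, unless one of two things happens. First, a particle may meet $H$ before its first refreshment. This has probability at most $N\sqrt p$. Second, particle $i$ may be reborn on particle $j$ at a time $s\in\Pi^i$ and meet $H$ again before its next refreshment. Except with probability $p+e^{-s/p}$, particle $j$ is at time $s$ in a block which has not yet met $H$. The position of that block modulo $\ell\Z^d$ is uniform and independent of the blocks of $i$. So the second event has probability at most $2p+e^{-s/p}$ for each such $s$. Both exceptions are negligible as $a\to0$.

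Fix $\theta>0$. The probability that a block meets $H$ and lasts longer than $\theta$ is at most $e^{-\theta/p}=o(p)$. The probability that it meets $H$ and moves by more than $\theta$ is also $o(p)$. Indeed, either it moves by $\theta/2$ after meeting $H$, or it meets $H$ at or after the first time it has moved by $\theta/2$. At that time its position modulo $\ell\Z^d$ is still uniform. Thus the blocks which meet $H$ before time $T$ have vanishing durations and oscillations.

The concatenation of the other blocks is independent of the indices of those which meet $H$. These indices, multiplied by $p$, converge to a Poisson process. Block number $k\leq T/p$ begins at time $kp+o(1)$, and $Z^i-Y^i\to0$. Hence the $Z^i$ and the $\Pi^i$ converge jointly to independent stable processes and independent Poisson processes of rate $1$.

It follows that the system converges in law, up to the exit from $B(y,h)$, to the one in which each particle jumps onto another at rate $1$. Take $0\leq f\leq1$ equal to $0$ on $B(y,h/4)$ and to $1$ outside $B(y,h/2)$, with $|\nabla^2f|\leq Ch^{-2}$. In the limit system, the contributions of the rebirths to the drift of $\sum_if(X^i)$ cancel. This drift is therefore at most $Ch^{-\alpha}$, and optional stopping gives \eqref{eq:neutral}.

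\me\textit{Step 3. The stationary system avoids the outer boundary.}\\
Fix $K\geq4$ and let $E_K$ be the set of configurations with a particle of depth at most $K$. We show that, for large $R$,
\begin{equation}
\label{eq:boundary}
\limsup_{a\to0}\pi_P(E_K)\leq\frac{C}{\log(R/K)} .
\end{equation}
Fix $t_1\in(0,1/2)$ such that $t_1+\P_0(\sup_{s\leq t_1}|X_s|>1)\leq1/(4N)$. Start from any configuration, and let $j$ satisfy $K\leq2^j\leq R/8$.

Consider the first jump of $Z^1$ longer than $1$. With probability at least $c\,2^{-j\alpha}$, it occurs before $t_1$, has length in $(2^{j+1},2^{j+2})$, and takes particle $1$ to a fresh point $y$ of depth larger than $2^{j+1}$. Here we use that the points which are not fresh have density at most $\sqrt p$. These events are disjoint for different $j$.

Now apply Lemma~\ref{lem:takeover} for a time $t_1$, with $k=1$ and $S=\{2,\dots,N\}$. Take for $\mathcal B$ the paths which meet $H$, move by more than $1$, or end at a point which is not fresh. By (a) and \eqref{eq:TH}, with probability at least $c$ all the particles are then fresh and within distance $1$ of $y$. By \eqref{eq:neutral} with $h=2^j$, they then avoid $E_K$ for a time $c\,2^{j\alpha}$, with probability at least $1/2$.

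Let $T^*$ be the minimum of $R^\alpha$ and the first time in $[1,\infty)$ at which the system is in $E_K$. Summing over $j$, we get $\E_\bx T^*\geq c\log(R/K)$ for all $\bx$, when $a$ is small. The time spent in $E_K$ before $T^*$ is at most $1$. We iterate $T^*$ and use the ergodic theorem to obtain \eqref{eq:boundary}.

\me\textit{Step 4. Proof of (b) and (c).}\\
Consider the stationary system at a fixed time. Unless particle $1$ has been killed at or since its last refreshment, its position modulo $\ell\Z^d$ is that of its current block, which is uniform. The configuration just before that refreshment has law $\pi_P$. So such a killing has probability at most $p+\pi_P(E_K)+o(1)$ as $a\to0$. This bounds the total variation distance between the uniform law and the law of one particle modulo $\ell\Z^d$.

Choose $K$ such that $X$ moves by $K/2$ before time $n\eps$ with probability at most $\min(\eps,\eta)/2$. By \eqref{eq:TH}, every point of depth at least $K/2$ with $p(x)\leq\eps/2$ belongs to $G$. The set $\{x:p(x)>\eps/2\}$ has density at most $2p/\eps$. Finally, $X$ preserves the uniform law modulo $\ell\Z^d$. Hence (b) and (c) follow from \eqref{eq:boundary}, by taking $R$ large and then $a$ small.
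\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Let $U$ and $(U_m)$ be as in Lemma~\ref{lem:cantor}. Fix $t_0>0$ such that $\bar g_U(t_0)$ and $\bar g_{B(0,1)}(t_0)$ are smaller than $1/(2N)$. Let $\xi$ be a large number. By Lemma~\ref{lem:cantor}, we can choose $\eps<1/(8N)$, and then $A_0=U_m$, so that
\[
M_{A_0}(t_0\eps)\geq\xi\,\eps^{N-1},\qquad\bar g_{A_0}(t_0)\leq\frac1{2N}.
\]
Let $A_1=B(0,\eps^{1/\alpha})$. Let $A_2$ be the set $P$ of Lemma~\ref{lem:holes} for $t=t_0$, with $n$ and $\eta\leq\eps$ to be chosen. We apply \eqref{eq:philower} at the times $t_0\eps$, $\eps$ and $t_0$ respectively, and get
\[
\varphi(A_0,A_1)\geq c\,\xi\,\eps^{N-1},\qquad\varphi(A_1,A_2)\geq c,\qquad\varphi(A_2,A_0)\geq c .
\]
Since $\xi$ is arbitrary and $\varphi\leq1$, it remains to show that $\varphi(A_2,A_1)\leq C\eps^{N-1}$.

The $N-1$ particles which start in $A_2$ are called \textit{founders} until they are first killed. The invasion succeeds only if $A_1$ is still occupied when the last founder is killed. Cut time into intervals of length $\eps$. By (c), except with probability $N\eta$, all the remaining founders are in $G$ at the beginning of each of the first $n$ intervals.

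Consider an interval which begins in this way, with at least one founder. Given the past, any $m$ prescribed founders are all killed in it with probability at most $(2\eps)^m$. Also, $A_1$ is empty at its end with probability at least $c$. This follows from Lemma~\ref{lem:takeover}, with $k$ a founder and $S$ the set of the particles in $A_1$. Summing over the intervals in which the founders are killed, the last one having number $k$, we find
\[
\varphi(A_2,A_1)\leq N\eta+(1-c)^n+(2\eps)^{N-1}\sum_{k\geq1}k^{N-1}(1-c)^{k-N+1}.
\]
This is at most $C\eps^{N-1}$ when $n$ is large and $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}: a drift towards the origin}
\label{sec:drift}

Take the sets of Proposition~\ref{prop:cycle}, dilated by a common factor so that they lie in $B(0,1)$. Extend the sequence $(A_k)$ to $k\in\Z$ with period $3$. Constants may now depend on these sets. For $q\in[1/2,1)$, $L\geq4$ and a unit vector $e$, define
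\[
D_k=q^k\Big(\frac L{1-q}\,e+A_k\Big),\qquad D=\bigcup_{k\geq0}D_k,\qquad\widehat D=\bigcup_{k\in\Z}D_k .
\]
The pieces $D_k$ have disjoint closures and accumulate only at $0$. We shall take $L$ large and $q$ close to $1$. We first study the system in $\widehat D$, which is invariant under dilation by $q^3$.

\me\textit{Step 1. Migration rates.}\\
A \textit{migration} is a jump of some $Z^i$ which takes particle $i$ from one piece to another. Between migrations, the system is a separated system. A particle in $D_k$ migrates to $D_{k+j}$ at rate
\begin{equation}
\label{eq:rate}
q^{-k\alpha}L^{-\beta}\,|A_{k+j}|\,w_q(j)\,\big(1+O(1/L)\big),
\end{equation}
and its landing density is uniform up to a factor $1+O(1/L)$. Here
\[
w_q(j)=\Big(\frac{1-q}{1-q^{|j|}}\Big)^\beta\times\begin{cases}q^{jd}&\text{if }j>0,\\ q^{|j|\alpha}&\text{if }j<0.\end{cases}
\]
We have $w_q(1)\geq2^{-d}$, and $w_q(j)\to|j|^{-\beta}$ as $q\to1$. Moreover $w_q(j)\leq C|j|^{-\beta}$, because $e^{-\alpha u}(u/(1-e^{-u}))^\beta$ is bounded for $u>0$. Given the past, the index jump $j$ of a migration thus has a law bounded by $C|j|^{-\beta}$.

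\me\textit{Step 2. The particles regroup between migrations.}\\
Suppose that several pieces are occupied. Let $D_k$ be the one with the largest index, and let $r=q^k$. If $x\in D_j$ with $j\leq k$, then $B(x,r)\cap D_j$ contains a ball of radius $3\eta r$, for a constant $\eta>0$.

In the separated system, with probability at least $c$, all the $Z^i$ are $(r,\eta)$-quiet and each $r$-jump lands within $\eta r$ of the centre of such a ball. All the particles are then at distance at least $\eta r$ from the boundary at time $r^\alpha$. If no piece has been vacated so far, we apply Lemma~\ref{lem:takeover} for a further time $\theta r^\alpha$, with $\theta<1$ small. We choose the distinguished particle outside $D_k$ and take for $S$ the particles in $D_k$. Thus the number of occupied pieces decreases within time $2r^\alpha$ with probability at least $c$.

By \eqref{eq:rate}, a migration occurs during this time with probability at most $CL^{-\beta}$. We repeat such trials, starting a new one after each migration. It follows that, from any configuration, the particles gather in one piece before the next migration with probability $1-O(L^{-\beta})$. For large $L$, the number of trials needed to gather them has bounded mean.

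\me Start with all the particles in $D_0$. An \textit{episode} begins when the particles are all in one piece. It ends when they are in one piece again, after at least one migration. Let $k_n$ be the index of the occupied piece at the beginning of episode $n$. Let $W_n$ be the sum of the absolute index jumps of the migrations of that episode. Since $\beta>2$, we can fix $1<b<\min(2,\beta-1)$. The number of migrations in an episode has a geometric tail. Step~1 and Minkowski's inequality then give
\begin{equation}
\label{eq:W}
\E\big(W_n^b\mid\text{the past before episode }n\big)\leq C,
\end{equation}
uniformly in $q$ and in large $L$. All the indices visited in episode $n$ are within $W_n$ of $k_n$.

\me\textit{Step 3. The law of one episode.}\\
Put $r_{a,a'}=|A_{a'}|\,\varphi(A_a,A_{a'})$ and $z_a=\sum_{j\neq0}|j|^{-\beta}|A_{a+j}|$. We claim that, for $j\neq0$, as $L\to\infty$ and $q\to1$,
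\begin{equation}
\label{eq:episode}
\P\big(k_{n+1}-k_n=j\mid\text{the past before episode }n\big)\longrightarrow\frac{|j|^{-\beta}\,r_{a,a+j}}{z_a},
\end{equation}
uniformly over the pasts with $k_n\equiv a\pmod 3$.

Rescale and translate so that the occupied piece is $A_a$. Before the first migration time $\sigma$, the system agrees with the system $\bX'$ in $A_a$ alone. The migration rate is $\lambda(1+O(1/L))$, where $\lambda$ is of order $L^{-\beta}$ and does not depend on the configuration. Hence
\[
\P(\bX_{\sigma-}\in\Gamma)=\big(1+O(1/L)\big)\,\lambda\int_0^\infty\P(\sigma>t,\ \bX'_t\in\Gamma)\,dt .
\]
For fixed $T$, replacing $\{\sigma>t\}$ by $\{\sigma>t-T\}$ costs $O(\lambda T)$. The Markov property at time $t-T$ and Theorem~\ref{thm:ergodic} then show that the law of $\bX_{\sigma-}$ tends to $\pi_{A_a}$ in total variation. This law is exchangeable.

By \eqref{eq:rate}, asymptotically and independently of $\bX_{\sigma-}$, the migrant is a uniformly chosen particle, its index jump is $j$ with probability $|j|^{-\beta}|A_{a+j}|/z_a$, and it lands uniformly in its new piece. By Step~2, the episode ends in that piece with probability $\varphi(A_a,q^jA_{a+j})+o(1)$.

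It remains to check that $\varphi(A_a,sA_{a+j})\to\varphi(A_a,A_{a+j})$ as $s\to1$. Represent a particle of $sA_{a+j}$ by a point of $A_{a+j}$ driven by $Z^i/s$, and use the same randomness for all $s$. For $s=1$, the particles gather after finitely many rebirths. By \eqref{eq:jump}, the paths and the killing positions up to that time are at a positive distance from the boundaries. So the rebirths are the same for all $s$ close enough to $1$. This proves \eqref{eq:episode}.

\me\textit{Step 4. The index has a positive drift.}\\
Consider the chain on $\Z$ which jumps from $a$ to $a+j$ at rate $|j|^{-\beta}r_{a,a+j}$. The sum of $|j|^{-\beta}$ over $j\equiv1\pmod3$ equals the sum over $j\equiv-1\pmod 3$. So the projection of the chain on $\Z/3\Z$ has rates proportional to $r_{a,a'}$, and it is irreducible. Let $(m_a)$ be its stationary law. The current
\[
\mathcal J=m_a\,r_{a,a+1}-m_{a+1}\,r_{a+1,a}
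\]
does not depend on $a$. It is positive, since otherwise the product of the three inequalities $m_ar_{a,a+1}\leq m_{a+1}r_{a+1,a}$ would contradict Proposition~\ref{prop:cycle}. The mean velocity is therefore
\[
v=\sum_am_a\sum_{j\neq0}j\,|j|^{-\beta}r_{a,a+j}=3\mathcal J\sum_{i\geq0}\big((3i+1)^{1-\beta}-(3i+2)^{1-\beta}\big)>0 .
\]
Solving the Poisson equation on $\Z/3\Z$, we find a $3$-periodic function $\chi$ such that $f(k)=k+\chi(k)$ satisfies
\[
\sum_{j\neq0}|j|^{-\beta}r_{a,a+j}\big(f(a+j)-f(a)\big)=v\qquad\text{for all }a.
\]
By \eqref{eq:episode} and the uniform integrability given by \eqref{eq:W}, we can now fix $L$ and $q$ so that the conditional mean of $f(k_{n+1})-f(k_n)$ is always at least $v/(2\max_az_a)$. By \eqref{eq:W}, the strong law for martingales and the Borel--Cantelli lemma, almost surely
\begin{equation}
\label{eq:linear}
\liminf_{n\to\infty}\frac{k_n-W_n}{n}>0 .
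\end{equation}

\me\textit{Step 5. Extinction.}\\
By \eqref{eq:rate} and Step~2, episode $n$ lasts at most $q^{\alpha(k_n-W_n)}\Theta_n$, where $\sup_n\E\Theta_n<\infty$. Almost surely $\Theta_n\leq n^2$ for large $n$. By \eqref{eq:linear}, the total duration $T_\infty$ of the episodes is finite, and all the particles converge to $0$ as $t\uparrow T_\infty$. If there were only finitely many rebirths before $T_\infty$, a stable path would have $0$ as a left limit, contrary to (F3). So the system in $\widehat D$ becomes extinct almost surely, from any configuration in $D_0^N$. By \eqref{eq:linear}, the indices that it visits are bounded below.

Take a ball $B(y,4h)\subset D_0$. There are a set $\Gamma\subset B(y,h)^N$ of positive measure, a time $t$ and a positive multiple $k$ of $3$ with the following property. From every point of $\Gamma$, with probability at least $1/2$, we have $\zeta\leq t$ and no index smaller than $-k$ is visited. We dilate by $q^k$. The systems in $D$ and $\widehat D$ agree as long as no negative index is visited. So the system in $D$ satisfies $\P_\bx(\zeta\leq t)\geq1/2$ for all $\bx\in q^k\Gamma$. Lemma~\ref{lem:doeblin} then gives
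\[
\inf_{\bx\in D^N}\P_\bx\big(\zeta\leq t+(\mathrm{diam}\,D)^\alpha\big)>0 .
\]
The exponential bound of Theorem~\ref{thm:ext} follows from the Markov property. \qed

\end{document}
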